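\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mRMSE}{\mathsf{mRMSE}}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\Fit}{\mathsf{Fit}}
\newcommand{\cM}{\mathcal M}
\newcommand{\bW}{\bm W}
\newcommand{\bF}{\bm F}
\newcommand{\bE}{\bm E}
\newcommand{\bA}{\bm A}
\newcommand{\bR}{\bm R}
\newcommand{\bx}{\bm x}
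\newcommand{\by}{\bm y}
\newcommand{\bu}{\bm u}
\newcommand{\bv}{\bm v}
\newcommand{\bq}{\bm q}
\newcommand{\bh}{\bm h}

\title{On Differentially Private Counting with Multiplicative Error:\\ A Characterization for Every Workload}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A small multiplicative slack is known to reduce the additive error of private counting on trees. We determine its effect on every workload of non-negative linear queries. For $m$ queries over $n$ record types and slack $\alpha$, the optimal additive error is $\gamma_\alpha/\eps$ up to a factor $O(\log^4(mn))$, under both pure and approximate differential privacy (DP). Here $\gamma_\alpha$ is the largest factorization norm of a submatrix whose row sums are at most $1/\alpha$ times that norm.

For worst-case workloads, we show that the pure-DP optimum is $\Theta(\log m\log n/(\alpha\eps))$ outside degenerate parameter ranges. The previous upper bound grew as the square root of the dataset size. Our algorithms run in time polynomial in $m$ and $n$. Finally, we show that on signed inputs the factorization-norm lower bound for additive error survives any constant slack $\alpha<1$.
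\end{abstract}

\section{Introduction}

Counting the individuals in each of many overlapping groups is a basic task of private data analysis. We study it under differential privacy \cite{DMNS06,DKM06}, representing a dataset by its histogram over $n$ record types.

\begin{definition}[Differential Privacy]
An algorithm $\cM$ is \emph{$(\eps,\delta)$-DP} if $\Pr[\cM(\bx)\in S]\le e^\eps\Pr[\cM(\bx')\in S]+\delta$ for every event $S$ and all integer inputs with $\|\bx-\bx'\|_1=1$. The case $\delta=0$ is called \emph{$\eps$-DP} or \emph{pure-DP}, and the case $\delta>0$ \emph{approximate-DP}. For an interactive algorithm, the condition must hold for the view of every analyst.
\end{definition}

\paragraph*{Linear Queries and Error Measure.}
A \emph{workload} is a matrix $\bW\in[0,1]^{m\times n}$, scaled so that its largest entry is $1$. Its rows are the queries.

\begin{problem}[Linear Queries]
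Given a public workload $\bW$ and a private $\bx\in\N^n$, release a DP estimate of $\bW\bx$.
\end{problem}

Large counts can usually tolerate more noise than small ones. Ghazi, Kamath, Kumar, Manurangsi, and Wu \cite{GKK23} captured this by forgiving an $\alpha$ fraction of each true answer.

\begin{definition}[\cite{GKK23}]\label{def:err}
The \emph{$\alpha$-$\mRMSE$} of $\cM$ on $\bW$ is
\[
\sup_{\bx\in\N^n}\ \max_{j\in[m]}\ \sqrt{\E\Big[\big(|\cM(\bx)_j-(\bW\bx)_j|-\alpha\,|(\bW\bx)_j|\big)_+^2\Big]}.
\]
For \emph{signed inputs}, the supremum is over $\bx\in\Z^n$ instead.
\end{definition}

\paragraph*{From Trees to Arbitrary Workloads.}
At $\alpha=0$, the optimal approximate-DP error of every workload is governed by its factorization norm $\gamma_2$ \cite{ENU20,GKK23}. For subtree counts in a binary tree of depth $d$, this norm is $\Theta(\sqrt d)$. Ghazi et al.\ showed that a constant $\alpha>0$ lowers the error to $O_{\eps,\delta}(\log d)$, whereas under pure-DP it remains $\Theta(d/\eps)$.

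The PREM algorithm \cite{GGK25} later achieved polylogarithmic additive error for all workloads under approximate-DP. Under pure-DP, its error on a dataset of size $N=\|\bx\|_1$ grows as $\sqrt N$. These works leave three questions.
\begin{enumerate}
\item What replaces $\gamma_2$ as the measure of a workload's difficulty when $\alpha>0$?
\item Is polylogarithmic additive error always possible under pure-DP? This gap is left open in \cite{GGK25}.
\item Does multiplicative slack help on signed inputs? This is asked in \cite{GKK23}.
\end{enumerate}
We answer all three.

\subsection{Our Results}

Write $r(\bF)$ for the largest row sum of a matrix $\bF$. For $\alpha\in[0,1]$, define
\begin{equation}\label{eq:gamma}
\gamma_\alpha(\bW):=\max\big\{\gamma_2(\bF)\ :\ \bF\text{ is a submatrix of }\bW\text{ with }\alpha\cdot r(\bF)\le\gamma_2(\bF)\big\}.
\end{equation}
The condition discards the submatrices whose counts are large enough for the slack to absorb the noise. At $\alpha=0$ this is the factorization norm of $\bW$. In general $1\le\gamma_\alpha(\bW)\le1/\alpha$, since $\bW$ has an entry equal to $1$ and $\gamma_2(\bF)^2\le r(\bF)$.

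\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Setting} & \textbf{Previous bound \cite{GGK25}} & \textbf{This paper}\\\hline
Each workload & worst-case bounds only & $\gamma_\alpha(\bW)/\eps$, up to $O(\log^4(mn))$\\\hline
Worst case, $\eps$-DP & $\tilde O\Big(\frac1\alpha\sqrt{\frac{N\log m\log n}{\eps}}+\frac1\eps\Big)$ & $\Theta\Big(\frac{\log m\log n}{\alpha\eps}\Big)$\\\hline
Worst case, $(\eps,\delta)$-DP & $\tilde O\Big(\frac{(\log N\log(1/\delta))^{3/2}\log m\sqrt{\log n}}{\alpha\eps}\Big)$ & $O\Big(\frac{\log m\sqrt{\log n\log(1/\delta)}}{\alpha\eps}\Big)$\\\hline
Signed inputs & -- & $\Omega_\alpha(\gamma_2(\bW)/\eps)$\\\hline
\end{tabular}
\caption{Additive error at multiplicative slack $\alpha$. The formal theorems give the parameter ranges.}
\end{table}

Our main result is that \eqref{eq:gamma} determines the error.

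\begin{theorem}[Informal; see Theorems~\ref{thm:main-upper} and~\ref{thm:main-lower}]\label{thm:i1}
For every workload $\bW$, every $\alpha\in[0,1/4]$, and all $\eps\le1$ and $0\le\delta\le\eps/10$, the optimal $\alpha$-$\mRMSE$ under $(\eps,\delta)$-DP lies between
\[
\Omega\big(\gamma_\alpha(\bW)/\eps\big)\qquad\text{and}\qquad O\big(\gamma_\alpha(\bW)\log^4(mn)/\eps\big).
\]
An efficient pure-DP algorithm attains the upper bound.
\end{theorem}

For example, the error of halfplane counting scales as $\alpha^{-1/3}$ (Remark~\ref{rmk:half}). For worst-case workloads, where it scales as $1/\alpha$, we also determine the logarithmic factors.

\begin{theorem}[Informal; see Theorems~\ref{thm:online} and~\ref{thm:worst-lower}]\label{thm:i2}
An efficient $\eps$-DP algorithm answers $m$ adaptively chosen queries $\bq\in[0,1]^n$, all within error
\[
O\big(\sqrt{\Lambda\ip{\bq}{\bx}}+\Lambda\big),\qquad\text{where }\Lambda=\log m\log n/\eps .
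\]
This gives $\alpha$-$\mRMSE$ $O(\Lambda/\alpha)$ for all $\alpha\in(0,1]$ at once, which is optimal up to a constant factor. Under $(\eps,\delta)$-DP one may take $\Lambda=\log m\sqrt{\log n\log(1/\delta)}/\eps$.
\end{theorem}

The error of a query thus depends on its own count and not on the size of the dataset. The pure-DP guarantee is the one that Chernoff bounds give for a random subsample of rate $\eps/\log n$.

Both theorems rely on the non-negativity of $\bx$.

\begin{theorem}[Informal; see Theorem~\ref{thm:signed}]
On signed inputs, for every constant $\alpha<1$ and every $\bW$, the $\alpha$-$\mRMSE$ of any $(\eps,\delta)$-DP algorithm is $\Omega_\alpha(\gamma_2(\bW)/\eps)$. For the complete binary tree this is $\Omega_\alpha(\sqrt d/\eps)$.
\end{theorem}

\subsection{Proof Overview}

\paragraph*{Fitting a Histogram.}
As in private multiplicative weights \cite{HR10}, we maintain a public histogram $\by$. We choose its updates with the exponential mechanism \cite{MT07}. Relative accuracy can require very many updates, so each record type should pay only for the updates that touch it. Such charging goes back to \cite{GLM10,KMS21,CL23} and is central to PREM.

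The difficulty is that a coordinate can be pushed up and down until its budget runs out. We give each coordinate an auxiliary weight that grows under such oscillation. An update acts only on the coordinates whose weight is below a threshold $t$. The exponential mechanism selects $t$ along with the update, using a prior proportional to $t^{-3}$. With this prior a suitable potential is a supermartingale, which shows that the exhausted coordinates hold almost no data. The updates have a product form, similar to the Prod algorithm \cite{CMS07}.

\paragraph*{Obtaining Pure-DP.}
The procedure has large privacy loss on some unlikely transcripts. We repair this by biasing its choices with hidden geometric variables, all of which are zero with high probability. If a transcript is very sensitive to coordinate $i$, then incrementing a hidden variable of $i$ makes it much more likely. This bounds the derivative of the log-likelihood of \emph{every} transcript.

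\paragraph*{Adapting to the Workload.}
Sample columns of $\bW$ with probabilities proportional to $\by$. The row sums of the sample are controlled by $\bW\by$, so \eqref{eq:gamma} bounds its factorization norm. By duality, $\bW$ is then the sum of a matrix of small factorization norm and a matrix whose rows have small variance under $\by$. We fit a histogram that is accurate for its own low-variance part, and we measure the other part with a factorization mechanism.

\paragraph*{Lower Bounds.}
Under a suitable prior, each $x_i$ remains uncertain given the output and all other coordinates. The square root of the expected posterior covariance then yields a factorization of $\bW$. It remains to choose a prior with small true answers. We use a sparse product prior for non-negative inputs and a discrete Gaussian for signed inputs.

\subsection{Relation to Additive-Error Query Release}

Fitzsimons \cite{Fit26} recently proved the additive pure-DP bound $O(\sqrt{N\log m\log n/\eps})$ conjectured by Nikolov and Ullman, using an inefficient mechanism. Zou \cite{Zou26} obtained it in polynomial time, up to polylogarithmic factors, by Laplace smoothing of the input. Theorem~\ref{thm:i2} replaces $N$ by the count of the individual query.

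These two works are the closest precedents for our passage to pure-DP. In particular, \cite{Fit26} uses transcripts that record only selections, and compares their likelihoods under sparse changes of the input. That analysis charges for the total number of rounds. Lemma~\ref{lem:selection} needs only a per-coordinate budget on the options actually selected.

Splitting a workload into a factorized part and a remainder is familiar from mechanisms for small databases \cite{NTZ13,Nik15}. Extracting a factorization from a covariance matrix is the idea behind the lower bound of \cite{ENU20}, which first reduces to data-independent noise. We use the posterior covariance because we must keep the counts small.

An algorithm with error $\alpha\ip\bq\bx+\tau$ has additive error $2\alpha N$ on datasets of size $N=\tau/\alpha$. Hence the additive lower bounds of \cite{Har11,BUV14,LT25} show, in their parameter ranges, that both values of $\Lambda$ in Theorem~\ref{thm:i2} are optimal when all answers must be accurate simultaneously. Theorem~\ref{thm:worst-lower} proves the pure-DP lower bound under the weaker per-query requirement of Definition~\ref{def:err}.

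\subsection*{Paper Organization.}
Section~\ref{sec:prelim} collects standard facts, and Section~\ref{sec:util} connects $\alpha$-$\mRMSE$ with other forms of accuracy. The algorithms are in Section~\ref{sec:upper} and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:concl} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $m,n\ge2$, $\eps\in(0,1]$, $\delta\in[0,1/2]$, and $\eta\in(0,1/2]$. We write $\log$ for $\log_2$, set $\ln(1/0)=\infty$, and include $0$ in $\N$. Squares and positive parts of vectors are taken entrywise. An algorithm is \emph{efficient} if it takes $\mathrm{poly}(m,n,1/\eta)$ steps, with exact real arithmetic and sampling. Implied constants are absolute unless subscripted.

\subsection{Norms}

Let $\|\bA\|$ be the operator norm of $\bA$, and $\|\bA\|_{\infty,2}$ the largest Euclidean norm of a column. The factorization norm is
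\[
\gamma_2(\bF)=\min_{\bR^\top\bA=\bF}\|\bR\|_{\infty,2}\|\bA\|_{\infty,2}.
\]
It is at least the largest absolute entry of $\bF$, and at most $\min\{\|\bF\|_{\infty,2},\|\bF^\top\|_{\infty,2}\}$. Stacking the rows of $k$ matrices of norm at most $\Gamma$ gives norm at most $\sqrt k\,\Gamma$, as one sees by stacking their factors $\bA$.

\begin{fact}[Duality]\label{fct:dual}
A matrix $\bm M$ satisfies $\ip{\bF}{\bm M}\le\gamma_2(\bF)$ for all $\bF$ if and only if $\bm M=\bm P^{1/2}\bm X\bm D^{1/2}$, where $\|\bm X\|\le1$ and $\bm P,\bm D$ are non-negative diagonal matrices of trace at most $1$.
\end{fact}

Indeed, $\gamma_2(\bF)$ is the maximum nuclear norm of $\bm P^{1/2}\bF\bm D^{1/2}$ \cite[Theorem 9]{LSS08}, so $\gamma_2$ is the support function of this set of matrices. The set is compact and convex, since it consists of the off-diagonal blocks of the positive semidefinite matrices with such diagonal blocks $\bm P,\bm D$.

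\begin{fact}[Matrix Chernoff Bound, \cite{Tro12}]\label{fct:chernoff}
Let $\bm Y_i$ be independent positive semidefinite matrices of dimension at most $m$, with $\|\bm Y_i\|\le1$ and $\|\sum_i\E\bm Y_i\|\le1$. Then $\Pr[\|\sum_i\bm Y_i\|\ge t]\le m(e/t)^t$ for $t\ge e$. In particular, $\E\|\sum_i\bm Y_i\|^2=O(\log^2m)$.
\end{fact}

\subsection{Tools from Differential Privacy}

We freely use post-processing, basic composition, and group privacy. Adding Laplace noise $\Lap(s/\eps)$ to each entry of a vector of $\ell_1$-sensitivity $s$ is $\eps$-DP \cite{DMNS06}, and $\Pr[|\Lap(s)|>ts]=e^{-t}$.

\begin{fact}\label{fct:tv}
If $\cM$ is $(\eps,\delta)$-DP, then the total variation distance between $\cM(\bx)$ and $\cM(\bx')$ is at most $(\eps/2+\delta)\|\bx-\bx'\|_1$.
\end{fact}

For neighbors, add the privacy inequality for an event to the reverse inequality for its complement. This bounds the distance by $(e^\eps-1+2\delta)/(e^\eps+1)\le\eps/2+\delta$. The triangle inequality gives the general case.

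\section{High-Probability and Average Utility}\label{sec:util}

Our algorithms are analyzed with high probability. Clipping, as in \cite{GKK23}, turns such a guarantee into a bound on $\alpha$-$\mRMSE$.

\begin{lemma}[Proof in Appendix~\ref{app:clip}]\label{lem:clip}
Suppose that each answer of an $(\eps/2,\delta)$-DP algorithm has error at most $\alpha(\bW\bx)_j+\tau$ with probability at least $1-\min\{m,n\}^{-4}$. Then some $(\eps,\delta)$-DP algorithm has $\alpha$-$\mRMSE$ at most $\tau+O(1/\eps)$. The conversion is efficient and does not depend on $\alpha$ or $\tau$.
\end{lemma}

Our lower bounds use random inputs. If $\cM$ has $\alpha$-$\mRMSE$ $\tau$, then for every distribution of $\bx$ and every $j$, Minkowski's inequality gives
\begin{equation}\label{eq:mink}
\sqrt{\E\big[(\cM(\bx)_j-(\bW\bx)_j)^2\big]}\ \le\ \tau+\alpha\sqrt{\E\big[(\bW\bx)_j^2\big]}.
\end{equation}

\section{Upper Bounds}\label{sec:upper}

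This section proves the following two theorems.

\begin{theorem}[Every Workload]\label{thm:main-upper}
For every workload $\bW$ and $\alpha\in[0,1]$, there is an efficient $\eps$-DP algorithm $\cM$ such that, with probability at least $1-\eta$, for all $j$,
\[
|\cM(\bx)_j-(\bW\bx)_j|\le\alpha(\bW\bx)_j+O\Big(\frac{(\gamma_\alpha(\bW)+\alpha\log m)\log^3(mn/\eta)}{\eps}\Big).
\]
Consequently, $\alpha$-$\mRMSE$ $O(\gamma_\alpha(\bW)\log^4(mn)/\eps)$ is achievable under $\eps$-DP.
\end{theorem}

\begin{theorem}[Adaptive Queries]\label{thm:online}
Let
\[
\Lambda=\frac{\ln(m/\eta)}\eps\sqrt{\ln(n/\eta)\cdot\min\{\ln(n/\eta),\ln(1/\delta)\}}.
\]
There is an efficient $(\eps,\delta)$-DP algorithm that answers $m$ adaptively chosen queries in $[0,1]^n$ such that, with probability at least $1-\eta$, the error on every query $\bq$ is $O(\sqrt{\Lambda\ip\bq\bx}+\Lambda)$. Consequently, for every workload, a single $(\eps,\delta)$-DP algorithm has $\alpha$-$\mRMSE$
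\[
O\Big(\frac{\log m}{\alpha\eps}\sqrt{\log n\cdot\min\{\log n,\log(1/\delta)\}}\Big)\qquad\text{for all }\alpha\in(0,1].
\]
\end{theorem}

Both rest on a fitting algorithm (Section~\ref{sec:fit}), whose privacy follows from a general lemma (Section~\ref{sec:sel}). The first also needs a decomposition of the workload (Section~\ref{sec:dec}).

\subsection{Selection with Per-Coordinate Budgets}\label{sec:sel}

A \emph{selection process} is a finite rooted tree in which each edge $o$, called an \emph{option}, has a weight $\pi_o>0$ and a vector $\bm f_o\in[-\frac12,\frac12]^n$. On input $\bu\in\R^n$, the process walks down from the root and outputs the leaf it reaches. At each node it takes option $o$ with probability proportional to $\pi_oe^{\ip{\bm f_o}\bu}$. The process has \emph{budget} $V$ if $\sum_of_{o,i}^2\le V$ along every root-to-leaf path, for every $i$. The depth is unrestricted.

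Let $G=(G_i^+,G_i^-)_{i\in[n]}$ consist of independent variables with $\Pr[G_i^\pm=k]=(1-p)p^k$ for $k\in\N$. The \emph{$p$-perturbed} process draws $G$ once, keeps it secret, and multiplies each $\pi_o$ by
\[
\prod_{i}(1+f_{o,i})^{G_i^+}(1-f_{o,i})^{G_i^-}.
\]
With probability at least $1-2np$ we have $G=0$, and then the process is unchanged.

We call an algorithm on real vectors $(\eps,\delta)$-DP \emph{at scale $\beta$} if the privacy inequality holds for inputs that differ in one coordinate by at most $\beta$.

\begin{lemma}\label{lem:selection}
Let $\beta\in(0,1]$.
\begin{enumerate}
\item[(a)] A $p$-perturbed process of budget $V$ is $\beta(V+\ln(1/p))$-DP at scale $\beta$.
\item[(b)] If $\|\bA\|_{\infty,2}\le1$ and $\bm\zeta$ is a standard Gaussian vector, then releasing $\bA(\bu+G^+-G^-)+\bm\zeta$ is $\beta(\frac12+\ln(1/p))$-DP at scale $\beta$.
\item[(c)] If $\ln(1/\delta)\le V$, then an unperturbed process of budget $V$ is $(4\beta\sqrt{V\ln(1/\delta)}+\beta^2V,\ \delta)$-DP at scale $\beta$.
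\end{enumerate}
\end{lemma}

\begin{proof}
We use the inequalities $e^{z-z^2}\le1+z\le e^z$, valid for $|z|\le1/2$. Fix a coordinate $i$, and let $f_t$ be the $i$th entry of the vector selected at step $t$.

(a) Fix a leaf, and let $P(\bu,G)$ be its probability given $G$. Let $\mu_t$ be the mean of $f_{o,i}$ over the random option at the $t$th node of its path, given $\bu$ and $G$. Then
\[
D(G):=\partial_{u_i}\ln P(\bu,G)=\sum_t(f_t-\mu_t).
\]
For a sign $\sigma$, let $G'$ be $G$ with $G_i^\sigma$ increased by one. This multiplies the weight of the $t$th selected option by $1+\sigma f_t$, and the $t$th normalizer by $1+\sigma\mu_t$. Therefore
\begin{equation}\label{eq:shift}
\frac{P(\bu,G')}{P(\bu,G)}=\prod_t\frac{1+\sigma f_t}{1+\sigma\mu_t}\ge e^{\sigma D(G)-V}.
\end{equation}
Let $\nu$ be the law of $G$, so the leaf has probability $\bar P(\bu)=\sum_G\nu(G)P(\bu,G)$. The map $G\mapsto G'$ is injective and $\nu(G')=p\,\nu(G)$. Hence \eqref{eq:shift} gives
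\[
\sum_G\frac{\nu(G)P(\bu,G)}{\bar P(\bu)}\,e^{\sigma D(G)}\le\frac{e^V}p .
\]
The derivatives of $P$ are bounded uniformly in $G$, so we may differentiate $\bar P$ term by term. By Jensen's inequality,
\[
\sigma\,\partial_{u_i}\ln\bar P(\bu)=\sum_G\frac{\nu(G)P(\bu,G)}{\bar P(\bu)}\,\sigma D(G)\le V+\ln(1/p).
\]
This holds for both signs and all $\bu$. Integrating in $u_i$ proves (a).

(b) Let $P(\bu,G)$ be the density at a fixed output, and define $D(G)$ as before. If $\bA_i$ is the $i$th column, then $P(\bu,G')/P(\bu,G)=\exp(\sigma D(G)-\|\bA_i\|_2^2/2)$. So the bound in \eqref{eq:shift} holds with $V=1/2$, and the same argument applies.

(c) Let $\bu'=\bu+s\bm e_i$ with $|s|\le\beta$, and put $X_t=e^{sf_t}-1$. Then $|X_t|\le2\beta|f_t|$ and $X_t-sf_t\le\beta^2f_t^2$. Write $\E_t$ for expectation on input $\bu$ given the steps before $t$. The log-likelihood ratio of $\bu$ to $\bu'$ is
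\[
\sum_t\big(\ln(1+\E_tX_t)-sf_t\big)\le Y+\beta^2V,\qquad\text{where }Y=\sum_t(\E_tX_t-X_t).
\]
For $0<\lambda\le1/(2\beta)$ we have $|\lambda X_t|\le1/2$, and so
\[
\E_te^{-\lambda X_t-\lambda^2X_t^2}\le1-\lambda\E_tX_t\le e^{-\lambda\E_tX_t}.
\]
Iterating, and using $\sum_tX_t^2\le4\beta^2V$, gives $\E e^{\lambda Y}\le e^{4\lambda^2\beta^2V}$. Take $\lambda=\sqrt{\ln(1/\delta)/V}/(2\beta)$. By Markov's inequality, $Y\le4\beta\sqrt{V\ln(1/\delta)}$ with probability at least $1-\delta$.
\end{proof}

\subsection{A Fitting Problem}\label{sec:fit}

Fix $U\ge1$ and positive integers $M,K$. Define
\begin{gather*}
B=\Big\lceil\frac{4(U\ln(en)+2)}\eta\Big\rceil,\qquad L=\ln(2Bn),\qquad
\ell=1+\ln\frac{64B^4KM(M+4B^2)}\eta,\\
\beta=\frac{\eps}{40\sqrt{L\min\{L,\ln(1/\delta)\}}}\le\eps .
\end{gather*}

\begin{problem}[Fitting]\label{prob:fit}
The private input is $\bu\in\R_{\ge0}^n$. An analyst makes at most $M$ adaptive calls. Each call supplies a rule $\mathcal V$ that maps any $\by\in\R^n_{\ge0}$ to a list of at most $K$ \emph{tests} in $[-1,1]^n$. A response $\by$ is \emph{accurate} if every $\bv\in\mathcal V(\by)$ satisfies
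\begin{equation}\label{eq:fit}
|\ip\bv{\bu-\by}|\le16\sqrt{\ell\,\big(\min\{\ip{\bv^2}\bu,\ip{\bv^2}\by\}+\ell\big)}.
\end{equation}
The interaction is \emph{light} as long as $\sum_{i\in J}u_i\le U$, where $J$ is the union of the supports of all tests generated so far.
\end{problem}

The tests may depend on the response itself. We will need this for Theorem~\ref{thm:main-upper}.

\begin{lemma}\label{lem:fit}
There is an algorithm $\Fit$ for Problem~\ref{prob:fit} with the following properties.
\begin{enumerate}
\item It is $(\eps/4,\delta)$-DP at scale $\beta$, whether or not the interaction is light.
\item With probability at least $1-\eta$, every response given while the interaction is light is accurate.
\item It runs for at most $M+4B^2$ rounds. Each round evaluates a rule at one vector $\by\in[0,2B^2]^n$ and takes $\mathrm{poly}(n,K)$ further steps.
\end{enumerate}
\end{lemma}

\begin{algo}[$\Fit$]
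Let $c=\ln(2B)/L$ and $t_0=1/(2B)$. Let $\pi(t)=2t_0^2/t^3$, a probability density on $[t_0,\infty)$.

Initialize $w_i=1$ and $b_i=1/n$ for all $i$. These values persist between calls. Coordinate $i$ is \emph{active} if $\max\{w_i,b_i\}\le B$. At all times, $y_i=b_i/w_i$ if $i$ is active, and $y_i=0$ otherwise.

On a call with rule $\mathcal V$, repeat the following round while the total number of updates, over all calls, is below $4B^2$. Then return $\by$.
\begin{enumerate}
\item Form a list $\mathcal H$ that contains, for each $\bv\in\mathcal V(\by)$, the four vectors
\[
\pm\bv^2/4\quad\text{and}\quad\pm a_{\bv}\bv,\qquad\text{where }a_{\bv}=\tfrac14\sqrt{\ell/(\ip{\bv^2}\by+\ell)}.
\]
\item For $\bh\in\mathcal H$ and $t\ge0$, let $I_t=\{i\text{ active}:w_i\le t\}$ and
\[
g_{\bh}(t)=\sum_{i\in I_t}\big[(u_i-y_i)h_i-(u_i+y_i)h_i^2\big].
\]
\item Give the symbol \textsf{stop} mass $4KM$. Give the pairs $(\bh,t)$ with $t\ge t_0$ density $\pi(t)e^{g_{\bh}(t)}$. Normalize this measure and draw one sample.
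\item If the sample is \textsf{stop}, leave the loop. Otherwise perform an \emph{update}: for all $i\in I_t$, set
\[
w_i\gets w_i\big(1-c(h_i-h_i^2)\big),\qquad b_i\gets b_i(1+h_i+h_i^2).
\]
\end{enumerate}
\end{algo}

Only the set $I_t$ matters in Step 4, so we merge the values of $t$ that give the same set. This leaves at most $n+1$ options for each $\bh$. Once the analyst's randomness is fixed, $\Fit$ is therefore a selection process. An update has vector $\bm f=\bh-\bh^2$ restricted to $I_t$, and \textsf{stop} has $\bm f=\bm0$. If $\ln(1/\delta)\ge L$, which includes the case $\delta=0$, we run the $p$-perturbed version of this process with $p=\eta/(8n)$.

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
\textbf{Deterministic bounds.}
All entries of $\bh$ lie in $[-1/4,1/4]$, and only active coordinates change. Hence $0<w_i,b_i\le2B$ at all times. Since $c\le1$, Bernoulli's inequality shows that an update of coordinate $i$ multiplies $w_i^{1/c}b_i$ by at least
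\[
(1-h_i+h_i^2)(1+h_i+h_i^2)=1+h_i^2+h_i^4\ge e^{h_i^2}.
\]
The quantity $w_i^{1/c}b_i$ starts at $1/n$ and never exceeds $(2B)^{1/c}\cdot2B=e^{2L}/n$. So $\sum h_i^2\le2L$, summed over the updates that touch $i$.

Moreover, $w_i^{1/c}\ge1/(nb_i)\ge e^{-L}$, so $w_i\ge e^{-cL}=t_0$. It follows that $y_i\le2B^2$, which gives the third property.

\medskip\noindent\textbf{Privacy.}
Since $|h_i-h_i^2|\le\frac54|h_i|$, the process has budget $4L$. In the perturbed case $\ln(1/p)\le L$, so Lemma~\ref{lem:selection}(a) gives privacy loss at most $5\beta L=\eps/8$. Otherwise Lemma~\ref{lem:selection}(c) gives loss at most $\eps/5+\eps^2/(400\ln2)\le\eps/4$.

\medskip\noindent\textbf{A supermartingale.}
We now analyze the unperturbed process, at a cost of $2np=\eta/4$ in failure probability. We halt it just before any round whose tests would violate lightness. Define
\[
\Phi=\frac1c\Big(U+\sum_iu_i(w_i-1)\Big)+\sum_ib_i .
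\]
Since $w_i=1$ outside $J$, lightness gives
\begin{equation}\label{eq:phi}
\Phi\ge\frac1c\sum_{i\in J}u_iw_i+\sum_ib_i .
\end{equation}
Fix a round and a vector $\bh$, and abbreviate $g=g_{\bh}$. As $b_i=w_iy_i$ for active $i$, the update $(\bh,t)$ changes $\Phi$ by exactly
\[
\Delta(t)=-\sum_{i\in I_t}w_i\big[(u_i-y_i)h_i-(u_i+y_i)h_i^2\big]=\int_0^t\big(g(s)-g(t)\big)\,ds .
\]
By convexity, $e^{g(t)}(g(s)-g(t))\le e^{g(s)}-e^{g(t)}$. Also, $g(s)=0$ for $s<t_0$, and $\int_s^\infty\pi(t)\,dt=s\pi(s)/2$ for $s\ge t_0$. Exchanging the order of integration gives
\begin{align*}
\int_{t_0}^\infty\pi(t)e^{g(t)}\Delta(t)\,dt
&\le t_0+\int_{t_0}^\infty\frac{s\pi(s)}2e^{g(s)}\,ds-\int_{t_0}^\infty t\pi(t)e^{g(t)}\,dt\\
&\le t_0-\frac{t_0}2\int_{t_0}^\infty\pi(t)e^{g(t)}\,dt .
\end{align*}
Sum over the at most $4K$ vectors $\bh$, and divide by the normalizer of Step 3. Since \textsf{stop} has mass $4KM$ and $t_0\le1$, the expected change of $\Phi$ in this round is at most
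\[
\frac{\Pr[\textsf{stop}]}M-\frac{\Pr[\text{update}]}{4B}.
\]
There are at most $M$ stops, so
\[
\Psi=\Phi+\frac{\#\text{updates}}{4B}+1-\frac{\#\text{stops}}M
\]
is a non-negative supermartingale. Because $1/c\le\ln(en)$, its initial value is $U/c+2\le\eta B/4$. By the maximal inequality, with probability at least $1-\eta/4$ we have $\Psi<B$ throughout.

On this event the limit of $4B^2$ updates is never reached, so every call ends with \textsf{stop}. By \eqref{eq:phi}, no $b_i$ exceeds $B$. Every inactive coordinate therefore has $w_i>B$ and lies in $J$. Using \eqref{eq:phi} again,
\begin{equation}\label{eq:inactive}
\sum_{i\text{ inactive}}u_i\le1 .
\end{equation}

\medskip\noindent\textbf{Accuracy.}
The thresholds $t\ge B$ have prior mass $1/(4B^4)$, and each of them includes all active coordinates. So if $g_{\bh}(B)>\ell-1$ for some $\bh\in\mathcal H$, the round selects \textsf{stop} with probability at most
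\[
16B^4KMe^{1-\ell}=\frac{\eta}{4(M+4B^2)} .
\]
By a union bound, with probability at least $1-\eta/4$ no such round selects \textsf{stop}. Together with \eqref{eq:inactive}, this shows that every response satisfies
\begin{equation}\label{eq:stop}
\ip\bh{\bu-\by}\le\ip{\bh^2}{\bu+\by}+\ell\qquad\text{for all }\bh\in\mathcal H .
\end{equation}

Fix a test $\bv$, and let $s_u=\ip{\bv^2}\bu$ and $s_y=\ip{\bv^2}\by$. Taking $\bh=\pm\bv^2/4$ in \eqref{eq:stop} gives $|s_u-s_y|\le(s_u+s_y)/4+4\ell$. Hence $s_u+\ell$ and $s_y+\ell$ are within a factor $7$ of each other. Taking $\bh=\pm a_{\bv}\bv$ then gives
\[
|\ip\bv{\bu-\by}|\le8a_{\bv}(s_y+\ell)+\ell/a_{\bv}=6\sqrt{\ell(s_y+\ell)} .
\]
Since $6\sqrt7<16$, this implies \eqref{eq:fit}.
\end{proof}

\subsection{A Decomposition of the Workload}\label{sec:dec}

We first show that a good factorization of a random column sample extends to the whole matrix, up to a remainder of small variance.

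\begin{lemma}\label{lem:sample}
Let $\bF$ have at most $m$ rows and $n$ columns, and let $\bm z\in\R^n_{\ge0}$. Let $S$ contain each column $i$ independently with probability $p_i=\min\{1,z_i\}$, and let $\bF_S$ be the submatrix on these columns. Then there is a matrix $\bE$ with
\[
\gamma_2(\bF-\bE)\le\Gamma\quad\text{and}\quad\max_j\sum_iz_iE_{ji}^2\le\Gamma^2,\qquad\text{where }\Gamma=O(\sqrt{\log m})\cdot\big(\E\gamma_2(\bF_S)^4\big)^{1/4}.
\]
\end{lemma}

\begin{proof}
Columns with $z_i=0$ can be placed entirely in $\bE$, so assume that all $z_i>0$. Let $\mathcal K$ be the Minkowski sum of the unit balls of $\gamma_2$ and of the norm $\max_j(\sum_iz_iE_{ji}^2)^{1/2}$. We must show $\bF\in\Gamma\mathcal K$. By separation, it suffices to show $\ip\bF{\bm M}\le\Gamma$ for every $\bm M$ in the polar of $\mathcal K$.

Such an $\bm M$ lies in the polar of each ball. Hence it has a representation $\bm P_0^{1/2}\bm X_0\bm D^{1/2}$ as in Fact~\ref{fct:dual}, and the numbers $a_j=(\sum_iM_{ji}^2/z_i)^{1/2}$ sum to at most $1$. Put $\bm P=\bm P_0+\mathrm{diag}(a_j)$ and $\bm X=\bm P^{-1/2}\bm P_0^{1/2}\bm X_0$, with the convention $0/0=0$. Then
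\[
\bm M=\bm P^{1/2}\bm X\bm D^{1/2},\qquad\mathrm{tr}\,\bm P\le2,\qquad\|\bm X\|\le1 .
\]
Moreover, the columns $\bm X_i$ satisfy
\begin{equation}\label{eq:lev}
\sum_i\frac{D_{ii}\|\bm X_i\|_2^2}{z_i}=\sum_j\frac{a_j^2}{P_{jj}}\le1 .
\end{equation}

Define
\[
\kappa_i=\max\{p_i,\|\bm X_i\|_2^2\},\qquad\bm X_i'=\bm X_i/\sqrt{\kappa_i},\qquad d_i=D_{ii}\kappa_i/p_i^2 .
\]
The $i$th column of $\bm M$, divided by $p_i$, equals $\bm P^{1/2}\bm X'_i\sqrt{d_i}$. By Fact~\ref{fct:dual},
\begin{equation}\label{eq:holder}
\ip\bF{\bm M}=\E\sum_{i\in S}\frac1{p_i}\sum_jF_{ji}M_{ji}\le\sqrt2\,\E\Big[\gamma_2(\bF_S)\,\|\bm X'_S\|\,\Big(\sum_{i\in S}d_i\Big)^{1/2}\Big].
\end{equation}

We bound the last two factors. First, $\|\bm X_i'\|_2\le1$ and $\sum_ip_i\bm X'_i\bm X_i'^\top\preceq\bm X\bm X^\top\preceq\bm I$. Fact~\ref{fct:chernoff} therefore gives $\E\|\bm X'_S\|^4=O(\log^2m)$.

Second, $\kappa_i/p_i\le1+\|\bm X_i\|_2^2/z_i$, because either $p_i=z_i$ or $p_i=\kappa_i=1$. So \eqref{eq:lev} gives $\E\sum_{i\in S}d_i=\sum_iD_{ii}\kappa_i/p_i\le2$.

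Applying H\"older's inequality with exponents $4,4,2$ to \eqref{eq:holder} completes the proof.
\end{proof}

\begin{lemma}\label{lem:dec}
For every workload $\bW$, every $\alpha\in[0,1]$, and every $\by\in\R^n_{\ge0}$, we can write $\bW=\bR^\top\bA+\bE$ with
\begin{equation}\label{eq:dec}
\|\bA\|_{\infty,2}\le1,\qquad\|\bR\|_{\infty,2}\le\rho,\qquad\sum_iy_iE_{ji}^2\le\alpha\rho\,(\bW\by)_j+\rho^2\quad\text{for all }j,
\end{equation}
where $1\le\rho=O\big((\gamma_\alpha(\bW)+\alpha\log m)\log(m+\|\by\|_1)\big)$.
\end{lemma}

\begin{proof}
If $\alpha=0$, take $\bE=\bm0$. Otherwise let $T=\max\{\gamma_\alpha(\bW)/\alpha,\ 3\log m\}$, and note that $\alpha T\ge1$. Every submatrix $\bF$ with $r(\bF)\le T$ has $\gamma_2(\bF)\le\alpha T$. Indeed, either $\bF$ is admissible in \eqref{eq:gamma}, or $\gamma_2(\bF)<\alpha\,r(\bF)$.

Assign row $j$ to group $k$, where $k\ge0$ is the least integer with $(\bW\by)_j\le2^kT$. There are $O(\log(2+\|\by\|_1))$ non-empty groups. Let $\bF$ consist of the rows of group $k$, and apply Lemma~\ref{lem:sample} with $\bm z=\by/(6\cdot2^k)$.

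Each row sum of $\bF_S$ has mean at most $T/6$. By the Chernoff bound, it exceeds $T$ with probability at most $(e/6)^T\le m^{-3}$. So $\gamma_2(\bF_S)\le\alpha T$ except with probability $m^{-2}$. As $\gamma_2(\bF_S)\le\sqrt m$ always, we get $\E\gamma_2(\bF_S)^4\le2(\alpha T)^4$. The lemma thus applies to every group with $\Gamma=O(\alpha T\sqrt{\log m})$.

Stack the resulting matrices $\bE$. Then $\gamma_2(\bW-\bE)=O(\Gamma\sqrt{\log(2+\|\by\|_1)})$. A row $j$ in group $k$ satisfies
\[
\sum_iy_iE_{ji}^2\le6\cdot2^k\,\Gamma^2\le6\Gamma^2+\frac{12\Gamma^2}T(\bW\by)_j .
\]
Since $\Gamma^2/T=O(\alpha\cdot\alpha T\log m)$, all of \eqref{eq:dec} holds with $\rho=O(\alpha T\log(m+\|\by\|_1))$.
\end{proof}

For fixed $\rho$, finding a decomposition \eqref{eq:dec} is a semidefinite program in $\bE$. By trying $\rho=1,2,4,\dots$, we find one in polynomial time with $\rho$ within a constant factor of the best. This does not require knowing $\gamma_\alpha(\bW)$.

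\subsection{Putting Everything Together}

The following step removes the dependence on $\|\bx\|_1$.

\paragraph*{The Residual Step.}
Let $R=\frac2\eps\ln(2n/\eta)$. Release $\bx^0=(\bx+\bm\xi-R\bm1)_+$, where $\bm\xi$ has independent $\Lap(2/\eps)$ entries. This is $\eps/2$-DP. Then set
\[
U=4n\ln(2n/\eta)\qquad\text{and}\qquad\bu=\beta(\bx-\bx^0)_+ .
\]
Given $\bx^0$, neighboring inputs change one coordinate of $\bu$ by at most $\beta$. With probability at least $1-\eta$ we have $\bm0\le\bx-\bx^0\le2R\bm1$. In that case $\bx=\bx^0+\bu/\beta$, $\bu\le\beta\bx$, and $\|\bu\|_1\le U$, so every interaction is light.

\medskip
In both proofs below the total failure probability is $O(\eta)$. Dividing $\eta$ by a constant gives the stated bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main-upper}]
Take $\delta=0$, $M=1$, and $K=2m$. The algorithm has three steps.
\begin{enumerate}
\item Perform the residual step.
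\item Call $\Fit$ on $\bu$ with the following rule. Given $\by$, compute a decomposition \eqref{eq:dec}, and list the rows of $\bW$ and of $\bE/(2\rho)$. These are valid tests because $|E_{ji}|\le1+\rho\le2\rho$.
\item Let $\by$ be the response, and $(\bR,\bA,\bE,\rho)$ its decomposition. Draw fresh $G$ and $\bm\zeta$ as in Lemma~\ref{lem:selection}(b), with $p=\eta/(8n)$. Compute $\bm a=\bA(\bu+G^+-G^-)+\bm\zeta$, and output
\[
\bW\bx^0+(\bR^\top\bm a+\bE\by)/\beta .
\]
\end{enumerate}
The privacy costs are at most $\eps/2$, $\eps/4$, and $2\beta L=\eps/20$. So the algorithm is $\eps$-DP.

Assume that the residual step succeeds, that the response is accurate, and that the fresh $G$ is zero. The error vector is then
\[
\big(\bR^\top\bm\zeta+\bE(\by-\bu)\big)/\beta .
\]
With probability at least $1-\eta$, every entry of $\bR^\top\bm\zeta$ has magnitude at most $\rho\sqrt{2\ln(2m/\eta)}=O(\rho\ell)$.

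Applying \eqref{eq:fit} to row $j$ of $\bW$ gives $(\bW\by)_j\le17((\bW\bu)_j+\ell)$. Applying it to row $j$ of $\bE/(2\rho)$, and using \eqref{eq:dec}, gives
\begin{align*}
|(\bE(\by-\bu))_j|&\le16\sqrt{\ell\big(\alpha\rho(\bW\by)_j+\rho^2+4\rho^2\ell\big)}\\
&=O\Big(\sqrt{\rho\ell\cdot\alpha(\bW\bu)_j}+\rho\ell\Big)\ \le\ \alpha(\bW\bu)_j+O(\rho\ell).
\end{align*}
Since $\bu\le\beta\bx$, the error on query $j$ is at most $\alpha(\bW\bx)_j+O(\rho\ell/\beta)$.

Finally, $\|\by\|_1\le2nB^2$. Hence each of $L$, $\ell$, and $\log(m+\|\by\|_1)$ is $O(\log(mn/\eta))$, and Lemma~\ref{lem:dec} gives the claimed bound. The bound on $\alpha$-$\mRMSE$ follows from Lemma~\ref{lem:clip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
Take $M=m$ and $K=1$. Suppose $\bu\le\beta\bx$, and let $\bv$ be a test with $\bm0\le\bv\le\bq$. Then \eqref{eq:fit} gives
\begin{equation}\label{eq:scaled}
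\frac{|\ip\bv{\bu-\by}|}\beta\le16\sqrt{\frac\ell\beta\ip\bq\bx}+16\frac\ell\beta .
\end{equation}
We have $\ell/\beta=O(\Lambda)$ provided that
\begin{equation}\label{eq:logs}
L=O(\log(n/\eta))\qquad\text{and}\qquad\ell=O(\log(m/\eta)).
\end{equation}

\textsc{Case $n\le m$.} Perform the residual step. On query $\bq$, call $\Fit$ with the single test $\bq$, and answer $\ip\bq{\bx^0+\by/\beta}$. Here \eqref{eq:logs} holds, so \eqref{eq:scaled} bounds the error. Privacy follows by composition.

\textsc{Case $\ln n\ge m^2$.} Add $\Lap(m/\eps)$ to each true answer. With probability at least $1-\eta$, all errors are at most $\frac m\eps\ln(m/\eta)=O(\Lambda)$.

\textsc{Case $m<n$ and $\ln n<m^2$.} Let $R=\frac4\eps\ln(4m/\eta)=O(\Lambda)$, $U=2m^4R\eps$, and $\bu=\beta\bx$. Again \eqref{eq:logs} holds. Split each query as $\bq=\bq'+\bq''$, where $\bq'$ keeps the entries smaller than $1/m$. Compute
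\[
a'=\ip{\bq'}\bx+\Lap(4/\eps)\qquad\text{and}\qquad a''=\ip{\bq''}\bx+\Lap(4m/\eps).
\]
With probability at least $1-\eta$, these noises are always at most $R$ and $mR$ in magnitude, respectively. Assume so.
\begin{itemize}
\item If $a''\ge(m^2+m)R$, answer $a'+a''$. Then $\ip\bq\bx\ge m^2R$, so the error is at most $R+mR\le R+\sqrt{R\ip\bq\bx}$.
\item Otherwise call $\Fit$ with the single test $\bq''$, and answer $a'+\ip{\bq''}\by/\beta$. Then $\ip{\bq''}\bx\le2m^2R$, so the support of $\bq''$ holds at most $2m^3R$ records. Over $m$ queries the interaction therefore stays light, and \eqref{eq:scaled} applies.
\end{itemize}

For privacy, replace $\bx$ by a neighbor in two stages. First replace it inside $\Fit$, viewing the Laplace releases as part of the analyst. This costs $(\eps/4,\delta)$. Then replace it in the $2m$ Laplace releases, viewing $\Fit$ as part of the analyst. Each release costs $\eps/(4m)$, so this stage costs $\eps/2$.

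The bound on $\alpha$-$\mRMSE$ follows from Lemma~\ref{lem:clip} with $\eta=\min\{m,n\}^{-4}$, since $O(\sqrt{\Lambda z})\le\alpha z+O(\Lambda/\alpha)$.
\end{proof}

\begin{remark}[Synthetic Data]
Each answer in Theorem~\ref{thm:online} confines $\ip\bq\bx$ to an interval. After the last query, linear programming finds a non-negative histogram consistent with all these intervals, since $\bx$ is one. This histogram satisfies the same error bound with a larger constant.
\end{remark}

\section{Lower Bounds}\label{sec:lower}

\begin{theorem}[Every Workload]\label{thm:main-lower}
Let $\alpha\in[0,1/4]$ and $\delta\le\eps/10$. On every workload $\bW$, every $(\eps,\delta)$-DP algorithm has $\alpha$-$\mRMSE$ at least $\gamma_\alpha(\bW)/(500\eps)$.
\end{theorem}

\begin{theorem}[Signed Inputs]\label{thm:signed}
For every $\alpha\in[0,1)$ there is $c_\alpha>0$ such that the following holds whenever $\delta\le\eps\le c_\alpha$. For every real matrix $\bW$, every $(\eps,\delta)$-DP algorithm on signed inputs has $\alpha$-$\mRMSE$ at least $c_\alpha\gamma_2(\bW)/\eps$.
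\end{theorem}

\begin{theorem}[Worst-Case Pure-DP Bound; Proof in Appendix~\ref{app:worst}]\label{thm:worst-lower}
There is a constant $C$ such that the following holds. Let $\alpha\in(0,1/16]$, $m\ge(\alpha^{-1}\ln n)^C$, and $n\ge(\alpha^{-1}\ln m)^C$. Then for some $\bW\in\{0,1\}^{m\times n}$, every $\eps$-DP algorithm has $\alpha$-$\mRMSE$ $\Omega(\log m\log n/(\alpha\eps))$.
\end{theorem}

The Gaussian factorization mechanism has error $O(\gamma_2(\bW)\sqrt{\log(1/\delta)}/\eps)$ on signed inputs with no slack \cite{ENU20}. By Theorem~\ref{thm:signed}, slack saves at most a factor $O_\alpha(\sqrt{\log(1/\delta)})$ there.

\subsection{Factorizations from Posterior Covariances}

Write $\bx_{-i}$ for the coordinates of $\bx$ other than the $i$th.

\begin{lemma}\label{lem:cov}
Let $\bx$ be a random vector with finite second moments. Let $O$ be a random variable with $\E\Var(x_i\mid O,\bx_{-i})\ge\sigma^2>0$ for all $i$. Then every matrix $\bF$ and every estimator $\bm a(O)$ satisfy
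\[
\max_j\sqrt{\E\big[(a_j(O)-(\bF\bx)_j)^2\big]}\ge\sigma\,\gamma_2(\bF).
\]
\end{lemma}

\begin{proof}
Let $\bm C=\E\,\mathrm{Cov}(\bx\mid O)$. Further conditioning can only decrease expected variance, so for all $\bv$ and $i$,
\[
\bv^\top\bm C\bv\ge\E\Var(\ip\bv\bx\mid O,\bx_{-i})\ge\sigma^2v_i^2 .
\]
Thus $\bm C$ is invertible, and taking $\bv=\bm C^{-1}\bm e_i$ gives $(\bm C^{-1})_{ii}\le\sigma^{-2}$.

Now write $\bF=(\bF\bm C^{1/2})\,\bm C^{-1/2}$. The columns of the right factor have norm at most $1/\sigma$. So some row $j$ of the left factor has norm at least $\sigma\gamma_2(\bF)$. Its squared norm is $\E\Var((\bF\bx)_j\mid O)$, which is at most the mean squared error of $a_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-lower}]
Let $\bF$ attain \eqref{eq:gamma}, and put $\gamma=\gamma_2(\bF)\ge1$ and $r=r(\bF)$. Let $k=\lfloor1/\eps\rfloor$ and $p=1/400$. Independently for each column $i$ of $\bF$, set $x_i=k$ with probability $p$ and $x_i=0$ otherwise. Fix the remaining coordinates to zero and ignore them. Let $O$ be the algorithm's output.

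Condition on $\bx_{-i}$. Let $P_0$ and $P_1$ be the densities of $O$, with respect to a common measure, for $x_i=0$ and $x_i=k$. By Fact~\ref{fct:tv}, $\int\min\{P_0,P_1\}\ge0.4$. The expected posterior variance of $x_i$ is therefore
\[
k^2\int\frac{p(1-p)P_0P_1}{(1-p)P_0+pP_1}\ge0.4\,k^2p(1-p)\ge(0.63\,k\sqrt p)^2 .
\]
So Lemma~\ref{lem:cov} applies with $\sigma=0.63\,k\sqrt p$.

On the other hand, $\sqrt{\E[(\bF\bx)_j^2]}\le k(pr+\sqrt{pr})$ for every $j$. We have $\alpha r\le\gamma$, and hence $\alpha\sqrt r\le\sqrt{\alpha\gamma}\le\gamma/2$. By \eqref{eq:mink}, the $\alpha$-$\mRMSE$ is at least
\[
k\gamma\sqrt p\,\big(0.63-\sqrt p-0.5\big)=\frac{k\gamma}{250}\ge\frac{\gamma}{500\eps}.\qedhere
\]
\end{proof}

\begin{remark}[Halfplanes]\label{rmk:half}
Let $\bW$ list the $O(n^2)$ subsets that halfplanes cut from $n$ points in the plane. Any $n$ planar points have a two-coloring in which every halfplane containing $r$ of them has discrepancy $O(r^{1/4}\log n)$ \cite{HS11}. Hereditary discrepancy and $\gamma_2$ agree up to a factor $O(\log m)$ \cite{MNT20}. Suppressing logarithmic factors, every submatrix thus has $\gamma_2(\bF)\lesssim r(\bF)^{1/4}$, and so $\gamma_\alpha(\bW)\lesssim\alpha^{-1/3}$.

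Conversely, some $r$-point sets have halfplane discrepancy $\Omega(r^{1/4})$ \cite{Ale90}, and we may take $r\approx\alpha^{-4/3}$. So for $n\ge\alpha^{-4/3}$, the optimal $\alpha$-$\mRMSE$ on the worst point set is $\alpha^{-1/3}/\eps$ up to factors polylogarithmic in $n$.
\end{remark}

\subsection{Signed Inputs}

\begin{proof}[Proof of Theorem~\ref{thm:signed}]
Let $\theta=(1-\alpha)/2$ and $\gamma=\gamma_2(\bW)$. Write $\bW=\bR^\top\bA$ with $\|\bA\|_{\infty,2}\le1$ and $\|\bR\|_{\infty,2}\le\gamma$. Obtain $\bm Q$ from $(1-\theta)\bA^\top\bA$ by raising each diagonal entry to $1$. Then $\bm Q$ is positive definite and $\bA\bm Q^{-1}\bA^\top\preceq\bm I/(1-\theta)$.

For a scale $s$ chosen below, draw $\bx\in\Z^n$ with probability proportional to $\exp(-\bx^\top\bm Q\bx/(2s^2))$. Let $O$ be the algorithm's output.

\medskip\noindent\textbf{The true answers are small.}
We use a standard argument for discrete Gaussians \cite{Ban93}. Let
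\[
\vartheta(\bm\mu)=\sum_{\bm z\in\Z^n}\exp\big(-(\bm z-\bm\mu)^\top\bm Q(\bm z-\bm\mu)/(2s^2)\big).
\]
By Poisson summation, $\vartheta$ has positive Fourier coefficients, so it is maximized at $\bm0$. Completing the square gives
\[
\E e^{\ip\bv\bx}=e^{s^2\bv^\top\bm Q^{-1}\bv/2}\,\frac{\vartheta(s^2\bm Q^{-1}\bv)}{\vartheta(\bm0)}\le e^{s^2\bv^\top\bm Q^{-1}\bv/2}.
\]
Comparing second-order terms yields $\E[\bx\bx^\top]\preceq s^2\bm Q^{-1}$. Hence $\E[(\bW\bx)_j^2]\le s^2\gamma^2/(1-\theta)$ for all $j$.

\medskip\noindent\textbf{Each coordinate remains uncertain.}
Condition on $\bx_{-i}$. Since $Q_{ii}=1$, the law of $x_i$ is proportional to $e^{-(x_i-\mu)^2/(2s^2)}$ on $\Z$, for some $\mu\in\R$. Put $Z_s=(x_i-\mu)/s$. By Riemann summation, as $s\to\infty$ the variable $Z_s$ tends to a standard normal $Z$ in Wasserstein-$1$ distance, uniformly in $\mu$.

The quantity $\E\min\{(Z-t)^2,H\}$ is minimized at $t=0$. So we can choose $H=H(\theta)$ for which it is at least $1-\theta/3$ for all $t$. The integrand is $2\sqrt H$-Lipschitz in $Z$. Hence there is $s_0=s_0(\theta)$ such that, for all $s\ge s_0$ and all $\mu$,
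\[
\inf_t\E\min\{(Z_s-t)^2,H\}\ge1-2\theta/3\qquad\text{and}\qquad\E|Z_s|\le1 .
\]
Set $s=\theta/(9H\eps)$. This is at least $s_0$ when $c_\alpha$ is small enough.

Let $O'$ be the output when $x_i$ is replaced by a conditionally independent copy $x_i'$. By Fact~\ref{fct:tv}, the pairs $(x_i,O)$ and $(x_i,O')$ are at total variation distance at most $\frac32\eps\E|x_i-x_i'|\le3\eps s$. Since $O'$ is independent of $x_i$ given $\bx_{-i}$, every estimator $\phi$ satisfies
\[
\E\min\{(Z_s-\phi(O))^2,H\}\ge1-2\theta/3-3\eps sH=1-\theta .
\]
So Lemma~\ref{lem:cov} applies with $\sigma=s\sqrt{1-\theta}$. By \eqref{eq:mink}, the $\alpha$-$\mRMSE$ is at least
\[
s\gamma\Big(\sqrt{1-\theta}-\frac\alpha{\sqrt{1-\theta}}\Big)\ge\theta s\gamma=\frac{\theta^2}{9H}\cdot\frac\gamma\eps .\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:concl}

With multiplicative slack, the difficulty of a non-negative workload is determined by its submatrices with small row sums. The worst-case additive error is polylogarithmic and independent of the dataset size, even under pure-DP. On signed inputs, cancellation can keep the true answers small, and the full factorization norm is again a lower bound.

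The factor $\log^4(mn)$ in Theorem~\ref{thm:i1} may be improvable. Under pure-DP it cannot go below $\log m\log n$, by Theorem~\ref{thm:worst-lower}. This factor matters for trees, where $\log m$ can be of order $d$. There the specialized bounds of \cite{GKK23} remain stronger, as does the $O_{\eps,\delta}(\log\log d)$ bound of \cite{BCXY26} for classifying heavy nodes. A characterization fine enough to explain them is open. It is also open whether the factor $\log m$ in our approximate-DP bound is necessary for $\alpha$-$\mRMSE$, as it is for simultaneous accuracy.

\appendix
\section{Proofs}

\subsection{Proof of Lemma~\ref{lem:clip}}\label{app:clip}

\begin{proof}
Let $k=\min\{m,n\}$. If $k=m$, add $\Lap(2m/\eps)$ to each entry of $\bW\bx$. Otherwise add $\Lap(2/\eps)$ to each entry of $\bx$ and multiply by $\bW$. Either way we obtain an $\eps/2$-DP estimate $\bW\bx+\bm\xi$ with $\E\xi_j^4=O(k^4/\eps^4)$.

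Clip the $j$th answer of the given algorithm to within $R=k^2/\eps$ of this estimate. If $|\xi_j|\le R$, clipping does not increase the error and leaves it at most $2R$. If $|\xi_j|>R$, the resulting error is at most $2|\xi_j|$. The expectation in Definition~\ref{def:err} is therefore at most
\[
\tau^2+4R^2k^{-4}+4\E[\xi_j^4]/R^2=\tau^2+O(1/\eps^2).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:worst-lower}}\label{app:worst}

\begin{proof}
Set
\[
\lambda=8\alpha,\qquad r=\Big\lfloor\frac{\ln m}{2\lambda^2}\Big\rfloor,\qquad b=\Big\lfloor\frac nr\Big\rfloor,\qquad k=\Big\lfloor\frac{\ln n}{8\eps}\Big\rfloor .
\]
The hypotheses imply $m,n\ge11^C$. For large $C$ we therefore have $k\ge1$, $\lambda^2r\ge1024$, and $b\ge n^{3/4}$.

Suppose that every Boolean $m\times n$ matrix has an $\eps$-DP algorithm with $\alpha$-$\mRMSE$ at most $\lambda kr/64$. This value is $\Omega(\log m\log n/(\alpha\eps))$, so it suffices to derive a contradiction.

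Draw $\bm\sigma\in\{\pm1\}^{m\times n}$ uniformly, and let $W_{ji}=(1+\sigma_{ji})/2$. Fix $r$ disjoint blocks of $b$ columns. Choose $I_t$ uniformly from block $t$, independently for each $t$, and let $\bx=k\sum_t\bm e_{I_t}$. Run the algorithm for $\bW$ on $\bx$, and let $S_j\in\{0,1\}$ indicate that answer $j$ exceeds $kr/2+\lambda kr/4$. For $0\le t\le r$, define
\[
\omega_t(j)=\prod_{s\le t}(1+\lambda\sigma_{j,I_s})\qquad\text{and}\qquad A_t=\frac1m\sum_j\omega_t(j)S_j .
\]

\medskip\noindent\textbf{Accuracy separates $A_0$ from $A_r$.}
Fix $j$. The signs $\sigma_{j,I_t}$ are independent with mean $0$. If the probability space is reweighted by $\omega_r(j)$, they are independent with mean $\lambda$. The mean of $(\bW\bx)_j$ is $kr/2$ in the first case and $kr/2+\lambda kr/2$ in the second.

In both cases, Chebyshev's inequality shows that $(\bW\bx)_j$ is within $\lambda kr/16$ of its mean, except with probability $64/(\lambda^2r)\le1/16$. The reweighting does not affect the algorithm's randomness. Given $\bW$ and $\bx$, Markov's inequality shows that the error of answer $j$ is below $\alpha kr+\lambda kr/16=3\lambda kr/16$, except with probability $1/16$. Hence
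\begin{equation}\label{eq:gap}
\E A_0\le1/8\qquad\text{and}\qquad\E A_r\ge7/8 .
\end{equation}

\medskip\noindent\textbf{Privacy bounds each increment.}
Fix $t\ge1$, and use the inner product $\ip{\bm a}{\bm a'}_\omega=\frac1m\sum_j\omega_{t-1}(j)a_ja'_j$. Let $\bm\sigma_i$ be column $i$ of $\bm\sigma$. With $i$ and $i'$ ranging over block $t$, put
\[
\bar\omega=\ip{\bm1}{\bm1}_\omega,\qquad\kappa=\max_{i\ne i'}|\ip{\bm\sigma_i}{\bm\sigma_{i'}}_\omega|,\qquad c_i=\ip{\bm S}{\bm\sigma_i}_\omega .
\]
Then $A_t-A_{t-1}=\lambda c_{I_t}$. For any subset $T$ of the block, the Cauchy--Schwarz inequality gives
\[
\sum_{i\in T}c_i\le\sqrt{\bar\omega}\sqrt{|T|\bar\omega+|T|^2\kappa}\le\bar\omega\sqrt b+|T|\sqrt{\bar\omega\kappa}.
\]
So $\sum_i(c_i-\sqrt{\bar\omega\kappa})_+\le\bar\omega\sqrt b$ for every possible output of the algorithm.

Condition on $\bm\sigma$ and on all $I_s$ with $s\ne t$. This fixes $\bar\omega$ and $\kappa$. By group privacy, the law of the output given $I_t=i$ is at most $e^{\eps k}$ times its law when block $t$ is empty. Averaging over the $b$ choices of $i$, the conditional expectation of $c_{I_t}$ is at most $\sqrt{\bar\omega\kappa}+e^{\eps k}\bar\omega/\sqrt b$. Since $\E\bar\omega=1$ and $e^{\eps k}\le n^{1/8}$, we get
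\[
\E c_{I_t}\le\sqrt{\E\kappa}+n^{-1/4}.
\]

The weights $\omega_{t-1}$ are independent of block $t$. Given these weights, each inner product in the definition of $\kappa$ is a Rademacher sum with variance $\|\omega_{t-1}\|_2^2/m^2$. Also, $\E\|\omega_{t-1}\|_2^2\le m(1+\lambda^2)^r\le m^{3/2}$. The subgaussian maximal inequality then gives $\E\kappa\le2\sqrt{\ln n}\cdot m^{-1/4}$.

Summing the $r$ increments and using \eqref{eq:gap},
\[
\frac34\le\frac{\ln m}{16\alpha}\Big(\sqrt2\,(\ln n)^{1/4}m^{-1/8}+n^{-1/4}\Big)\le m^{1/C-1/8}\ln m+n^{1/C-1/4}.
\]
Since $m,n\ge11^C$, this is false for sufficiently large $C$.
\end{proof}

\end{document}
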